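\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\rG}{\mathrm G}\newcommand{\rP}{\mathrm P}\newcommand{\rB}{\mathrm B}
\newcommand{\rL}{\mathrm L}\newcommand{\rU}{\mathrm U}\newcommand{\rC}{\mathrm C}
\newcommand{\rN}{\mathrm N}\newcommand{\rH}{\mathrm H}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\fg}{\mathfrak g}\newcommand{\fp}{\mathfrak p}\newcommand{\fu}{\mathfrak u}
\newcommand{\fn}{\mathfrak n}\newcommand{\fr}{\mathfrak r}\newcommand{\fc}{\mathfrak c}
\newcommand{\fs}{\mathfrak s}\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Kk}{\mathcal K}\newcommand{\Oo}{\mathcal O}\newcommand{\Bb}{\mathcal B}
\newcommand{\Dd}{\mathcal D}\newcommand{\Ll}{\mathcal L}\newcommand{\Ss}{\mathcal S}
\newcommand{\Op}{\mathfrak{Op}}\newcommand{\db}{\bar\partial}
\newcommand{\bff}{\mathbf f}\newcommand{\bfe}{\mathbf e}
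\newcommand{\lin}{\mathrm{lin}}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Global Slodowy slices for arbitrary parabolics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Collier and Sanders parameterized the $(\rG,\rP)$-opers on a compact Riemann surface when $\rP$ is the Jacobson--Morozov parabolic of an even nilpotent. We remove this hypothesis. For every parabolic, opers are parameterized by a bundle with reductive structure group, together with holomorphic differentials and extension classes satisfying an explicit polynomial equation. Over a unitary flat bundle the equation is quadratic. We also determine exactly the parabolics for which the original, linear, parameterization remains valid.
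\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The coefficients of a differential equation $y^{(n)}+a_2y^{(n-2)}+\dots+a_ny=0$ on a Riemann surface $X$ obey a complicated transformation law. Once a projective structure is chosen, they can be traded for holomorphic differentials of degrees $2,\dots,n$. Drinfeld--Sokolov \cite{DS} found the Lie theoretic form of this normalization, and Beilinson--Drinfeld \cite{BD} made it global: for an adjoint group $\rG$, the $\rG$-opers on $X$ are parameterized by the Hitchin base. The counterpart for Higgs bundles is the Hitchin section \cite{Hit}.

These objects are attached to a Borel subgroup. Collier--Sanders \cite{CS} defined $(\rG,\rP)$-opers for every parabolic $\rP<\rG$. They parameterized them when $\rP$ is an \emph{even JM-parabolic}, that is, the Jacobson--Morozov parabolic of an even $\fsl_2$-triple, and they raised the problem of treating arbitrary parabolics. Their hypothesis is a strong one. Of the $2^{n-1}-1$ conjugacy classes of proper parabolics in $\SL_n\C$, it holds for at most $p(n)=e^{O(\sqrt n)}$, where $p$ is the partition function.

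In this paper we parameterize $(\rG,\rP)$-opers with no condition on $\rP$.

\subsection*{(G,P)-opers}
Let $X$ be a compact Riemann surface of genus $g\geq2$ with canonical bundle $\Kk$, and fix a square root $\Kk^{1/2}$. Let $\rG$ be a connected complex semisimple Lie group and $\rP<\rG$ a proper parabolic. A Levi subgroup $\rL<\rP$ determines a grading $\fg=\bigoplus\fg_j$. For $\lambda\in\C$, a $(\lambda,\rG,\rP)$-oper is a holomorphic $\rG$-bundle with a $\lambda$-connection and a reduction to $\rP$, whose second fundamental form lies everywhere in the open $\rL$-orbit $\Oo\subset\fg_{-1}$. The value $\lambda=1$ gives $(\rG,\rP)$-opers and $\lambda=0$ gives Higgs bundles. We write $\Op^\lambda_X(\rG,\rP)$ for the resulting groupoid.

For an even JM-parabolic, the parameters of \cite{CS} are a bundle for the centralizer of the triple, a $\lambda$-connection on it, and twisted holomorphic differentials which can be chosen freely. The smallest remaining case already behaves differently. Let $\rP<\SL_3\C$ be the stabilizer of a line, so that $(\rG,\rP)$-opers are equivariant holomorphic immersions $\widetilde X\to\mathbb{CP}^2$. The relevant bundle is a line bundle $\Ll$. Among the parameters are a differential $\gamma\in \rH^0(X,\Ll^{-3}\Kk^{3/2})$ and an \emph{extension class} $\mu\in\rH^1(X,\Ll^3\Kk^{-1/2})$, and these must satisfy the \emph{equation}
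\[\int_X\gamma\wedge\mu=-4\pi i\,\lambda\deg\Ll .\]
In particular, $\Ll$ need not carry a connection. Extension classes and equations are the two new features of the general theory.

\subsection*{Main results}
Complete $f\in\Oo$ to an $\fsl_2$-triple $\fs=\langle f,h,e\rangle$ with $h\in\fg_0$ and $e\in\fg_1$. The triple need not be even, and $\rP$ need not be its Jacobson--Morozov parabolic. Let $\rC_0$ and $\rC$ be the centralizers of $\fs$ in $\rL$ and in $\rP$. Let $V=\ker(\ad_e)\cap\fp$, and let $Z$ be the Lie algebra of the unipotent radical of the centralizer of $f$ in $\rP$.

Each oper has a holomorphic $\rC_0$-bundle $E$ as an invariant, which we call its \emph{core}. Twisting the $h$-weight $k$ part by $\Kk^{k/2}$ turns $E[V]$ and $E[Z]$ into vector bundles $V_E$ and $Z_E$. The role of the Hitchin base is played by the finite dimensional vector space
\[\Ss(E)=\rH^0(X,\Kk\otimes V_E)\oplus\rH^1(X,Z_E).\]
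Formula \eqref{eq:kappa} defines a weighted homogeneous polynomial map
\[\kappa_E:\C\oplus\Ss(E)\to\rH^1(X,\Kk\otimes V_E).\]
The \emph{Slodowy category} $\Bb^\lambda_X(\rG,\rP)$ has as objects the triples $(E,\psi,\mu)$ with $\kappa_E(\lambda,\psi,\mu)=0$. A morphism consists of an isomorphism of cores and an element of $\rH^0(X,Z_E)$, and these transform $(\psi,\mu)$ polynomially (Definition \ref{def:category}).

\begin{theorem}[Theorem \ref{thm:main}]\label{intro:main}
For every proper parabolic $\rP<\rG$ and every $\lambda\in\C$, the Slodowy functor
\[F:\Bb^\lambda_X(\rG,\rP)\to\Op^\lambda_X(\rG,\rP)\]
is an equivalence of categories.
\end{theorem}

No stability assumption is made on the oper or on its core. For a large class of cores, the equation and the morphisms have a closed form.

\begin{theorem}[Theorem \ref{thm:quadric}]\label{intro:quadric}
Let $\rP$ and $\lambda$ be arbitrary, and let $E$ be a unitary flat $\rC_0$-bundle. The groupoid of $(\lambda,\rG,\rP)$-opers with core isomorphic to $E$ is equivalent to the quotient groupoid of the quadratic cone
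\[\{(\psi,\mu)\in\Ss(E)\mid[\psi,\mu]_\fc=0\ \text{ in }\rH^1(X,\Kk\otimes E[\fc])\}\]
by the linear action of $\Aut(E[\rC])$.
\end{theorem}

Here $[\psi,\mu]_\fc$ is the component of the bracket in the Lie algebra $\fc$ of $\rC$. Theorem \ref{thm:quadric} also treats certain cores of nonzero degree, for which $\lambda$ times the Atiyah class of $E$ is added to the equation.

The category and functor of \cite{CS} make sense for any $\rP$, provided $\rC$ and $V$ are defined as above. We call them the \emph{linear} Slodowy category and functor. The next result gives the exact range of validity of the theorem of Collier--Sanders.

\begin{theorem}[Theorem \ref{thm:linear}]\label{intro:linear}
If every element of $\fp$ which commutes with $f$ commutes with $\fs$, then the linear Slodowy functor is an equivalence for all $\lambda$. Otherwise there is no $\lambda$ for which it is essentially surjective.
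\end{theorem}

Even JM-parabolics satisfy this condition, so Theorem \ref{intro:linear} contains the parameterization of \cite{CS}. In $\SL_n\C$ the condition holds for at least $2^{\lfloor(n-1)/3\rfloor}$ conjugacy classes of parabolics (Proposition \ref{prop:typeA}). These include cases where $\fs$ is not even and cases where $\rC$ is not reductive.

\begin{remark}
As in \cite{CS}, we work with groupoids and do not construct moduli spaces. For a general core the coordinates $(\psi,\mu)$ depend on an auxiliary metric. For $\lambda\neq0$ we determine which bundles occur as cores when the stabilizer of $f$ in $\rL$ is reductive (Corollary \ref{cor:regular}), but not in general.
\end{remark}

We end with the relation to earlier work. The higher rank opers of Biswas \cite{Bis} and Biswas--Schaposnik--Yang \cite{BSY}, the Cayley correspondence of \cite{BCGGO} and the $\Theta$-positive opers of Kydonakis--Yang \cite{KY} all come from even triples. For an arbitrary grading, Biquard--Collier--Garc\'ia-Prada--Toledo \cite{BCGT} parameterize the maximal polystable Hodge bundles by polystable $\rC_0$-bundles. These correspond to the vertices of the cones in Theorem \ref{intro:quadric} at $\lambda=0$, and we take the element $s$ of \S\ref{sec:lie} from that paper.

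Locally, a $(\rG,\rP)$-oper is a curve of constant type in $\rG/\rP$, and Doubrov--Zelenko \cite{DZ} construct moving frames for all such curves. They obtain an invariant normalization when a certain symmetry algebra is reductive, which in our notation means $Z=0$. In that subcase, the local content of the positive half of Theorem \ref{intro:linear} is theirs. They also show by an example that invariant normalizations need not exist.

Our proofs use the method of Kuranishi and Goldman--Millson \cite{GM}, and Theorem \ref{intro:quadric} is a global relative of the quadraticity theorem of \cite{GM}. The idea that a positive grading makes a Kuranishi slice global comes from Collier--Wentworth \cite{CW}. They showed, for $\SL_n\C$, that the fiber of Simpson's partial oper stratification \cite{Sim} over a \emph{stable} Hodge bundle is an affine space. Stability removes the obstructions and the extra automorphisms, and both have to be kept here. Finally, the operator $\Dd_\beta$ in the formula for $\kappa_E$ is familiar from the Ward identities and Poisson brackets of classical $W$-algebras \cite{BFK,dBG,DKV}.

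\section{Lie theory preliminaries}\label{sec:lie}

We write $B$ for the Killing form of $\fg$ and use superscripts for centralizers.

\subsection{Parabolics and adapted triples}
Fix a Levi decomposition $\rP=\rL\ltimes\rU$. Let $\fg=\bigoplus_j\fg_j$ be the associated grading, in which the simple roots of $\rL$ have degree $0$ and the other simple roots have degree $1$. Thus $\fp=\bigoplus_{j\geq0}\fg_j$ and $\fu=\bigoplus_{j>0}\fg_j$. Let $\zeta\in\fg_0$ be the element acting by $j$ on $\fg_j$, so that $\rL=\rG^\zeta$. By Vinberg's theorem \cite[Theorem 10.19]{Kn}, $\rL$ has a unique open orbit $\Oo\subset\fg_{-1}$. It is invariant under scaling, and its image in $\fg/\fp$ is a $\rP$-orbit on which $\rU$ acts trivially.

Fix $f\in\Oo$. The graded Jacobson--Morozov theorem (see \cite[\S2.4]{BCGT}) provides $h\in\fg_0$ and $e\in\fg_1$ with $[h,e]=2e$, $[h,f]=-2f$ and $[e,f]=h$. We fix this triple, denote its span by $\fs$, and set
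\[s=\zeta-\tfrac12h\in\fg^\fs .\]
The operator $\ad_{2s}$ is diagonalizable with integer eigenvalues. We will use the Levi decomposition \cite[Lemma 3.7.3]{CM}
\begin{equation}\label{eq:levi}
\rG^f=\rG^\fs\ltimes\exp(\fg^f\cap[f,\fg]),
\end{equation}
in which $\rG^\fs$ is reductive and $\fg^f\cap[f,\fg]$ is the sum of the negative $h$-weight spaces of $\fg^f$.

\subsection{The Slodowy data}
Put $\fr=\fg_0\cap\fg^f\cap[f,\fg]$ and $\fn=\fr\oplus\fu$. Let $\rN=\exp\fn$, a unipotent subgroup of $\rP$.

\begin{definition}
The \emph{Slodowy data} of $\rP$ consist of the groups $\rC_0=\rL\cap\rG^\fs$ and $\rC=\rP\cap\rG^\fs$, with Lie algebras $\fc_0$ and $\fc$, and the subalgebras
\[V=\fg^e\cap\fp=\bigoplus_{n\geq0}V_n,\qquad Z=\fg^f\cap\fn=\bigoplus_{n\geq0}Z_n,\]
where $h$ has weight $n$ on $V_n$ and weight $-n$ on $Z_n$.
\end{definition}

We have $V_0=\fc$, $Z_0=\fg^\fs\cap\fu$ and $\fg^f\cap\fp=\fc_0\oplus Z$.

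\begin{lemma}\label{lem:lie}
\begin{enumerate}
\item The stabilizer in $\rP$ of the class of $f$ in $\fg/\fp$ is $\rC_0\ltimes\rN$. The group $\rC_0$ is reductive, and $\rC=\rC_0\ltimes\exp Z_0$.
\item There are decompositions, invariant under $\rC$, $\ad_h$ and $\ad_\zeta$,
\[\fn=Z\oplus[e,\fp],\qquad\fp=V\oplus[f,\fu],\]
and $\ad_f:[e,\fp]\to[f,\fu]$ is bijective.
\item Let $M$ be an integer larger than the absolute values of the eigenvalues of $\ad_{2s}$, and let $w=M\zeta+2s$. The eigenvalues of $\ad_w$ are integers. They are positive on $\fn$ and greater than $-M$ on $\fp$. Moreover $[w,e]=Me$, $[w,f]=-Mf$, and $\rC_0$ fixes $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The stabilizer is $\rL^f\ltimes\rU$. Conjugation by $\exp(t\zeta)$ preserves both factors of \eqref{eq:levi}, and taking fixed points gives $\rL^f=\rC_0\ltimes\exp\fr$. The group $\rC_0$ is the centralizer of the semisimple element $s$ in $\rG^\fs$, so it is reductive. Suppose $l\exp(x)$ centralizes $\fs$, with $l\in\rL$ and $x\in\fu$. Since $f,h,e$ are homogeneous, the terms of lowest degree show that $l$ centralizes $\fs$. Then so does $\exp(x)$, and hence so does the nilpotent element $x$.

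(2) By $\fsl_2$-theory, $\fg=\fg^f\oplus[e,\fg]=\fg^e\oplus[f,\fg]$, and $\ad_f$ maps $[e,\fg]$ bijectively onto $[f,\fg]$. Take the part of degree $\geq1$ in the first decomposition and add $\fr$, and take the part of degree $\geq0$ in the second. The group $\rC$ normalizes $\fp$ and $\fu$, and it normalizes $\fn$ by (1).

(3) On $\fr$ we have $\ad_w=-\ad_h$, which has positive eigenvalues. The rest follows from the choice of $M$ and from $[s,\fs]=0$.
\end{proof}

Let $\pi_Z:\fn\to Z$ and $\pi_V:\fp\to V$ be the projections given by (2). Let $\sigma:\fp\to\fn$ be zero on $V$ and inverse to $\ad_f$ on $[f,\fu]$. Then $\sigma$ raises degrees by one, and
\begin{equation}\label{eq:sigma}
\sigma\circ\ad_f=1-\pi_Z,\qquad\ad_f\circ\,\sigma=1-\pi_V,\qquad\pi_Z\circ\sigma=0 .
\end{equation}

\begin{definition}
The parabolic $\rP$ is of \emph{Slodowy type} if $Z=Z_0$, or equivalently if $\fg^f\cap\fp\subset\fg^\fs$.
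\end{definition}

\begin{example}
For an even JM-parabolic we may take $\fs$ to be the defining triple \cite[\S2]{CS}. Then $h=2\zeta$, so $Z=0$, $V=\fg^e$ and $\rC=\rC_0=\rG^\fs$. Conversely, if $s=0$ then $\fs$ is even and $\rP$ is its JM-parabolic.
\end{example}

\begin{example}\label{ex:sl3}
Let $\rP<\SL_3\C$ stabilize the first coordinate line, and write $\epsilon_{ij}$ for the matrix units. Take $f=\epsilon_{21}$ and $e=\epsilon_{12}$. Then $\rC=\rC_0=\{\diag(t,t,t^{-2})\}$, with Lie algebra spanned by $J=\diag(1,1,-2)$, and
\[V=\langle J,\epsilon_{12},\epsilon_{13},\epsilon_{32}\rangle,\qquad
\fn=\langle\epsilon_{12},\epsilon_{13},\epsilon_{23}\rangle,\qquad Z=Z_1=\langle\epsilon_{23}\rangle .\]
This parabolic is not of Slodowy type.
\end{example}

\section{Geometric preliminaries}

\subsection{Bundles and $\lambda$-connections}
Consider a smooth principal $\rG$-bundle on $X$ with a connection $\partial+\db$ of curvature $R$. Its holomorphic structures are the operators $\db+A$, where $A$ is a $(0,1)$-form with values in the adjoint bundle. The holomorphic $\lambda$-connections for $\db+A$ are the operators $\lambda\partial+A'$, where $A'$ is a $(1,0)$-form satisfying
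\begin{equation}\label{eq:flat}
\lambda R+\db A'+\lambda\partial A+[A',A]=0 .
\end{equation}

Give $X$ its hyperbolic metric. Let $T$ be the frame bundle of $\Kk^{1/2}$, and let $R_T$ be the curvature of its Chern connection. On each holomorphic $\rC_0$-bundle $E$ we fix a metric, that is, a smooth reduction to a maximal compact subgroup. Any choice will do. Let $R_E$ be the curvature of the Chern connection $\partial_E+\db_E$. Its Dolbeault class $[R_E]$ is the Atiyah class of $E$.

The homomorphism $\rC_0\times\C^*\to\rL$, $(c,t)\mapsto c\,t^h$, associates to $E\times_XT$ a $\rP$-bundle and a $\rG$-bundle. They carry a connection $\partial+\db$ of curvature $R_E+R_Th$. A subspace $W\subset\fg$ invariant under $\rC_0$ and $\ad_h$ gives a holomorphic vector bundle
\[W_E=\bigoplus_kE[W\cap\ker(\ad_h-k)]\otimes\Kk^{k/2}.\]
In a coordinate $z$, with frame $dz^{1/2}$, write $R_T=\varrho\,dz\wedge d\bar z$. The expressions $\bff=f\,dz$ and $\bfe=\varrho\,e\,d\bar z$ define global $\fg_E$-valued forms. They satisfy
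\begin{equation}\label{eq:unif}
\db\bff=0,\qquad\partial\bfe=0,\qquad R_Th+[\bff,\bfe]=0,
\end{equation}
the second identity because the metric on $X$ has constant curvature. For $\rG=\SL_2\C$ and $E$ trivial, $(\db+\bfe,\partial+\bff)$ is the uniformizing oper.

\subsection{Hodge theory}
On forms with values in $W_E$, let $\Pi$ be the projection onto the $\db$-harmonic forms, and let $Q$ be $\db^*$ composed with the Green operator. Then
\begin{equation}\label{eq:hodge}
1=\Pi+\db Q+Q\db,\qquad\Pi Q=0 .
\end{equation}
We identify cohomology classes with harmonic forms. By the K\"ahler identities, $\db^*$ is a nonzero constant multiple of $\Lambda\partial$ on $(0,1)$-forms and of $\partial\Lambda$ on $(1,1)$-forms, where $\Lambda$ is contraction with the area form. This has three consequences:
\begin{itemize}
\item a $(0,1)$-form $\mu$ is harmonic if and only if $\partial\mu=0$;
\item $Q$ maps $(1,1)$-forms to $\partial$-exact forms;
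\item $\Pi$ and $Q$ commute with every parallel bundle map.
\end{itemize}
We also use Bochner's vanishing theorem \cite[Chapter III]{Kob}. A Hermitian holomorphic bundle on $X$ with negative curvature has no nonzero holomorphic sections, and the holomorphic sections of a flat one are parallel.

\subsection{Weighted polynomial maps}
A \emph{weighted space} is a complex vector space, possibly of infinite dimension, graded by finitely many \emph{positive} integers. A map between weighted spaces is \emph{polynomial} if it is a finite sum of multilinear maps restricted to the diagonal. It is \emph{homogeneous} if it commutes with the actions of $\C^*$ defined by the gradings.

\begin{lemma}\label{lem:triangular}
Let $\Phi:Y\oplus A\to A'$ be a homogeneous polynomial map of weighted spaces. Suppose that its linear part restricts to a bijection $\ell:A\to A'$. Then for all $y\in Y$ and $a'\in A'$, the equation $\Phi(y,a)=a'$ has a unique solution $a$. This solution is a homogeneous polynomial function of $(y,a')$.
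\end{lemma}

\begin{proof}
The weight $k$ component of $\Phi(y,a)$ is a sum of multilinear expressions in components of $y$ and $a$ whose weights add up to $k$. All weights are positive, so it equals $\ell(a_k)$ plus a polynomial in $y$ and the $a_j$ with $j<k$. Now solve for $a_k$ by induction on $k$.
\end{proof}

\section{The category of (G,P)-opers}

Let $\omega$ be a holomorphic $\lambda$-connection on a $\rG$-bundle $E_\rG$, and let $E_\rP\subset E_\rG$ be a holomorphic reduction. Restricting the connection form to $E_\rP$ and projecting to $\fg/\fp$ gives the second fundamental form $\Psi\in\rH^0(X,\Kk\otimes E_\rP[\fg/\fp])$.

\begin{definition}[\cite{CS}]
The triple $(E_\rG,E_\rP,\omega)$ is a \emph{$(\lambda,\rG,\rP)$-oper} if $\Psi(v)\in E_\rP[\Oo]$ for every nonzero tangent vector $v$. The morphisms of $\Op^\lambda_X(\rG,\rP)$ are the holomorphic bundle isomorphisms respecting the reductions and the $\lambda$-connections.
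\end{definition}

Let $(k,t)\in\rP\times\C^*$ act on $\Oo\subset\fg/\fp$ by $t^2\Ad_k$. The action is transitive, and by Lemma \ref{lem:lie} the stabilizer of $f$ is
\[\Sigma=\{(k\,t^h,t)\mid k\in\rC_0\rN,\ t\in\C^*\}\cong(\rC_0\times\C^*)\ltimes\rN .\]
The second fundamental form of an oper is a holomorphic section of $(E_\rP\times_XT)[\Oo]$. It is therefore a holomorphic reduction $E_\Sigma\subset E_\rP\times_XT$ to $\Sigma$. The $\C^*$-bundle induced from $E_\Sigma$ is $T$, so
\[E_\Sigma/\rN=E\times_XT\]
for a holomorphic $\rC_0$-bundle $E$, which depends functorially on the oper.

\begin{definition}
The bundle $E$ is the \emph{core} of the oper.
\end{definition}

A \emph{pair} on $E$ is an element $y=(\alpha,\beta)$ of $\Omega^{0,1}(\fn_E)\oplus\Omega^{1,0}(\fp_E)$. To a pair we attach the operators
\begin{equation}\label{eq:operators}
\db+\lambda\bfe+\alpha\qquad\text{and}\qquad\lambda\partial+\bff+\beta
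\end{equation}
on $(E\times_XT)[\rG]$. By \eqref{eq:flat} and \eqref{eq:unif}, they define a holomorphic $\lambda$-connection if and only if
\begin{equation}\label{eq:oper}
\lambda R_E+\db\beta+\lambda[\bfe,\beta]+[\bff,\alpha]+\lambda\partial\alpha+[\beta,\alpha]=0 .
\end{equation}
In this case we call $y$ a \emph{solution}.

Pairs can be pulled back in two ways. If $\phi:E\to E'$ is a holomorphic isomorphism and $y'=(\alpha',\beta')$ is a pair on $E'$, pulling back \eqref{eq:operators} gives
\[\phi^*y'=\big(\phi^*\alpha',\ \phi^*\beta'+\lambda(\phi^*\partial_{E'}-\partial_E)\big).\]
If $a\in\Omega^0(\fn_E)$, pulling back by the gauge transformation $\exp a$ gives
\begin{equation}\label{eq:gauge}
y\cdot\exp a=\big(\alpha+\tau_a(\db a+[\lambda\bfe+\alpha,a]),\ \beta+\tau_a(\lambda\partial a+[\bff+\beta,a])\big),
\end{equation}
where $\tau_a=\sum_{k\geq0}(-\ad_a)^k/(k+1)!$ is a finite sum. This is again a pair because $[f,\fn]\subset\fp$. Both operations take solutions to solutions.

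\begin{proposition}\label{prop:model}
A solution $y$ on $E$ defines an oper $[E,y]$ with core $E$, and every oper with core $E$ is isomorphic to one of these. The isomorphisms $[E,y]\to[E',y']$ are the maps $\phi\circ\exp a$, where $\phi:E\to E'$ is a holomorphic isomorphism, $a\in\Omega^0(\fn_E)$, and $(\phi^*y')\cdot\exp a=y$. The isomorphism determines $\phi$ and $a$.
\end{proposition}

\begin{proof}
Since $\lambda\bfe+\alpha$ has values in $\fn$, it defines a holomorphic structure on $(E\times_XT)[\Sigma]$ which induces the original one on the quotient by $\rN$. The reduction $(E\times_XT)[\rP]$ is then holomorphic, with second fundamental form $\bff$. So we obtain an oper with $E_\Sigma=(E\times_XT)[\Sigma]$ and core $E$.

Conversely, take an oper with core $E$. As $\rN$ is contractible, $E_\Sigma$ has a smooth reduction to $\rC_0\times\C^*$, and this reduction maps isomorphically onto $E_\Sigma/\rN=E\times_XT$. Under the resulting smooth identification $E_\Sigma=(E\times_XT)[\Sigma]$, the holomorphic structure differs from $\db$ by an $\fn_E$-valued form. The $\lambda$-connection differs from $\lambda\partial$ by a form congruent to $\bff$ modulo $\fp_E$. Hence they have the shape \eqref{eq:operators}.

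An isomorphism of opers, together with the identity of $T$, maps $E_\Sigma$ to $E'_\Sigma$. It induces a holomorphic isomorphism $\phi$ of cores. After composing with $\phi^{-1}$ we obtain a smooth automorphism of $(E\times_XT)[\Sigma]$ which is trivial modulo $\rN$, so it is $\exp a$ for a unique $a$. Finally, a map $\phi\circ\exp a$ always respects the reductions to $\rP$. It respects the operators \eqref{eq:operators} exactly when $(\phi^*y')\cdot\exp a=y$.
\end{proof}

We now introduce weights. With $w$ and $M$ as in Lemma \ref{lem:lie}, a $(p,q)$-form with values in the $k$-eigenspace of $\ad_w$ is given weight $k+pM$. The variable $\lambda$ is given weight $M$. By that lemma,
\[\C,\qquad\Omega^0(\fn_E),\qquad\Omega^{0,1}(\fn_E),\qquad\Omega^{1,0}(\fp_E),\qquad\Omega^{1,1}(\fp_E)\]
are weighted spaces. Brackets add weights, and the operators $\db$, $\ad_\bff$, $\pi_Z$, $\pi_V$, $\Pi$ and $Q$ preserve them. The operator $\partial$ raises weights by $M$, and the forms $\bfe$, $R_E$ and $\phi^*\partial_{E'}-\partial_E$ have weight $M$. Each of these four always appears together with one factor of $\lambda$. Hence $\phi^*y'$, the map \eqref{eq:gauge} and the left side of \eqref{eq:oper} are homogeneous polynomial functions of $\lambda$, the pair and $a$.

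\section{The global Slodowy slice for arbitrary parabolics}

In this section we define the Slodowy category and functor, state the three main theorems, and then prove them.

\subsection{The Slodowy category}
Let $\sigma$ also denote the map $\Omega^{1,1}(\fp_E)\to\Omega^{0,1}(\fn_E)$ given locally by $x\,dz\wedge d\bar z\mapsto\sigma(x)\,d\bar z$. It preserves weights and satisfies \eqref{eq:sigma} with $\bff$ in place of $f$. For $\beta\in\Omega^{1,0}(V_E)$, put $\partial_\beta=\lambda\partial+\ad_\beta$. The operator $\sigma\partial_\beta$ on $\Omega^{0,1}(\fn_E)$ strictly raises the degree in $\bigoplus\fg_j$, so it is nilpotent. Define the differential operator
\[\Dd_\beta=\pi_V\,\partial_\beta\sum_{k\geq0}(-\sigma\partial_\beta)^k:\ \Omega^{0,1}(Z_E)\to\Omega^{1,1}(V_E).\]

Let $x=(\psi,\mu)\in\Ss(E)=\rH^0(X,\Kk\otimes V_E)\oplus\rH^1(X,Z_E)$. Every term of $\Dd_\beta\mu$ contains $\mu$. So Lemma \ref{lem:triangular} applies, with $\ell$ the identity, to the equation
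\begin{equation}\label{eq:beta}
\beta+Q(\lambda R_E+\Dd_\beta\mu)=\psi .
\end{equation}
It has a unique solution $\beta\in\Omega^{1,0}(V_E)$, found by finitely many substitutions. With this $\beta$, define
\begin{align}
\nu_E(x)&=\big((1+\sigma\partial_\beta)^{-1}\mu,\ \beta\big),\label{eq:nu}\\
\kappa_E(\lambda,x)&=\Pi(\lambda R_E+\Dd_\beta\mu)\in\rH^1(X,\Kk\otimes V_E).\label{eq:kappa}
\end{align}
Both are homogeneous polynomial functions of $(\lambda,x)$. The linear part of $\kappa_E$ is $\lambda[R_E]$.

\begin{definition}
A pair $(\alpha,\beta)$ is \emph{normal} if $\beta$ has values in $V_E$ and $\pi_Z\alpha$ is harmonic. Its \emph{coordinates} are then $\pr(\alpha,\beta)=(\Pi\beta,\pi_Z\alpha)\in\Ss(E)$. A pair is \emph{linear} if $\beta$ has values in $V_E$ and $\alpha$ has values in $E[Z_0]$.
\end{definition}

The morphisms of the Slodowy category are defined by means of the next lemma, which is proved in \S\ref{sec:proofs}.

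\begin{lemma}\label{lem:gauge}
Let $y$ be a pair on $E$.
\begin{enumerate}
\item For each $\xi\in\Omega^0(Z_E)$ there is a unique $a\in\Omega^0(\fn_E)$ such that $\pi_Za=\xi$ and the second entry of $y\cdot\exp a$ has values in $V_E$.
\item For each $b\in\rH^0(X,Z_E)$ there is a unique $a=a(y,b)\in\Omega^0(\fn_E)$ such that $\Pi\pi_Za=b$ and $y\cdot\exp a$ is normal. It is a homogeneous polynomial function of $(\lambda,y,b)$.
\item If $y$ is linear, then $y\cdot\exp a$ is linear for all $a\in\Omega^0(E[Z_0])$, and it is normal for some such $a$.
\end{enumerate}
\end{lemma}

Given an isomorphism $\phi:E\to E'$, a section $b\in\rH^0(X,Z_E)$ and $x'\in\Ss(E')$, put
\begin{equation}\label{eq:rho}
y=\phi^*\nu_{E'}(x'),\qquad a=a(y,b),\qquad\rho_\phi(b,x')=\pr(y\cdot\exp a)\in\Ss(E).
\end{equation}
Thus $\rho_\phi$ is a polynomial map between finite dimensional vector spaces.

\begin{definition}\label{def:category}
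The \emph{Slodowy category} $\Bb^\lambda_X(\rG,\rP)$ has objects $(E,x)$, where
\begin{itemize}
\item $E$ is a holomorphic $\rC_0$-bundle,
\item $x=(\psi,\mu)\in\Ss(E)$ satisfies $\kappa_E(\lambda,x)=0$.
\end{itemize}
A morphism $(E,x)\to(E',x')$ consists of an isomorphism $\phi:E\to E'$ and a section $b\in\rH^0(X,Z_E)$ such that $\rho_\phi(b,x')=x$. If $a$ and $a'$ are attached to two composable morphisms by \eqref{eq:rho}, their composite is
\[(\phi',b')\circ(\phi,b)=\big(\phi'\phi,\ \Pi\pi_Z\log(\exp(\phi^*a')\exp a)\big).\]
The \emph{Slodowy functor} is given by $F(E,x)=[E,\nu_E(x)]$ and $F(\phi,b)=\phi\circ\exp a$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\rP$ be any proper parabolic subgroup of a connected complex semisimple Lie group $\rG$, and let $\lambda\in\C$. Then $\Bb^\lambda_X(\rG,\rP)$ is a groupoid, and
\[F:\Bb^\lambda_X(\rG,\rP)\to\Op^\lambda_X(\rG,\rP)\]
is a well defined equivalence of categories. The core of $F(E,x)$ is $E$.
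\end{theorem}

For the second theorem, let $\mathrm{vol}$ be the hyperbolic area form, scaled to have total area one.

\begin{definition}
A holomorphic $\rC_0$-bundle $E$ is \emph{balanced} if it has a metric with $R_E=-2\pi i\,\delta\otimes\mathrm{vol}$, where $\delta\in\fc_0$ is fixed by $\rC_0$ and
\begin{itemize}
\item $\ad_\delta$ vanishes on $\fg^\fs$,
\item for $n>0$, the eigenvalues of $\ad_\delta$ on the sum of the $(n+1)$-dimensional irreducible $\fs$-submodules of $\fg$ have absolute value less than $n(g-1)$.
\end{itemize}
\end{definition}

On a balanced bundle we always use such a metric. Unitary flat bundles are balanced, with $\delta=0$. The $\fs$-equivariant projection $\fg\to\fg^\fs$ maps $\fp$ onto $\fc$. Applying it to $[\psi,\mu]$ gives a class $[\psi,\mu]_\fc\in\rH^1(X,\Kk\otimes E[\fc])$. Since $\rC$ preserves each $V_n$ and each $Z_n$, the group $\Aut(E[\rC])$ of holomorphic automorphisms of the extended bundle acts linearly on $\Ss(E)$.

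\begin{theorem}\label{thm:quadric}
Let $\rP$ and $\lambda$ be arbitrary, and let $E$ be balanced. Then
\[\kappa_E(\lambda,\psi,\mu)=\lambda[R_E]+[\psi,\mu]_\fc\ \in\ \rH^1(X,\Kk\otimes E[\fc]).\]
The Slodowy functor restricts to an equivalence from the quotient groupoid of $\{x\in\Ss(E)\mid\kappa_E(\lambda,x)=0\}$ by the linear action of $\Aut(E[\rC])$ to the groupoid of $(\lambda,\rG,\rP)$-opers with core isomorphic to $E$.
\end{theorem}

The third theorem concerns the direct analogue of the construction in \cite{CS}.

\begin{definition}
The \emph{linear Slodowy category} $\Bb^{\lambda,\lin}_X(\rG,\rP)$ has objects $(E_\rC,\psi_0,\psi_1,\psi_2,\dots)$, where $E_\rC$ is a holomorphic $\rC$-bundle, $\psi_0$ is a holomorphic $\lambda$-connection on it, and $\psi_n\in\rH^0(X,E_\rC[V_n]\otimes\Kk^{n/2+1})$ for $n>0$. Its morphisms are the bundle isomorphisms matching all the $\psi_n$. The \emph{linear Slodowy functor} $F^\lin$ sends an object to $(E_\rC\times_XT)[\rP]\subset(E_\rC\times_XT)[\rG]$ with the operators
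\[\db_{E_\rC}+\db_T+\lambda\bfe\qquad\text{and}\qquad\psi_0+\lambda\partial_T+\bff+\sum_{n>0}\psi_n .\]
It acts on morphisms by extension of structure group.
\end{definition}

For an even JM-parabolic, $F^\lin$ is the functor $F_\Theta$ of \cite{CS} with $\Theta$ the uniformizing oper.

\begin{theorem}\label{thm:linear}
For a proper parabolic $\rP<\rG$ the following are equivalent.
\begin{enumerate}
\item $\rP$ is of Slodowy type.
\item $F^\lin:\Bb^{\lambda,\lin}_X(\rG,\rP)\to\Op^\lambda_X(\rG,\rP)$ is an equivalence for every $\lambda$.
\item $F^\lin$ is essentially surjective for some $\lambda$.
\end{enumerate}
\end{theorem}

\subsection{Proofs of Theorems \ref{thm:main}, \ref{thm:quadric} and \ref{thm:linear}}\label{sec:proofs}

\begin{proof}[Proof of Lemma \ref{lem:gauge}]
Write $y\cdot\exp a=(\alpha_a,\beta_a)$. By \eqref{eq:gauge}, this is a homogeneous polynomial function of $(\lambda,y,a)$ whose linear part is $y+(\db a,[\bff,a])$. We apply Lemma \ref{lem:triangular} three times, always with $(\lambda,y)$ as parameter.

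For (1), take $\Phi=((1-\pi_V)\beta_a,\ \pi_Za)$. Then $\ell(a)=([\bff,a],\pi_Za)$. By Lemma \ref{lem:lie}(2), this is a bijection
\[\Omega^0(\fn_E)\to\Omega^{1,0}([f,\fu]_E)\oplus\Omega^0(Z_E).\]
So $\Phi=(0,\xi)$ has a unique solution.

For (2), take $\Phi=((1-\pi_V)\beta_a,\ (1-\Pi)\pi_Z\alpha_a,\ \Pi\pi_Za)$. By \eqref{eq:hodge}, it has values in
\[\Omega^{1,0}([f,\fu]_E)\oplus\db\Omega^0(Z_E)\oplus\rH^0(X,Z_E).\]
Now $\ell(a)=([\bff,a],\db\pi_Za,\Pi\pi_Za)$. This is the previous bijection followed by $(\db,\Pi)$ on $\Omega^0(Z_E)$, so it is bijective. Hence $\Phi=(0,0,b)$ has a unique solution, and it is homogeneous and polynomial.

For (3), recall that $Z_0$ commutes with $e$ and $f$, and that $Z_0\subset V$ are subalgebras. The first claim therefore follows from \eqref{eq:gauge}. For the second, take $\Phi=((1-\Pi)\alpha_a,\Pi a)$ with $y$ linear and $a\in\Omega^0(E[Z_0])$. Here $\ell=(\db,\Pi)$, and we solve $\Phi=0$.
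\end{proof}

The other ingredient is a description of the normal solutions.

\begin{lemma}\label{lem:normal}
The maps $\nu_E$ and $\pr$ are inverse bijections between the set $\{x\in\Ss(E)\mid\kappa_E(\lambda,x)=0\}$ and the set of normal solutions on $E$.
\end{lemma}

\begin{proof}
Since $\pi_Z\sigma=0$ and $\Pi Q=0$, equations \eqref{eq:beta} and \eqref{eq:nu} show that $\nu_E(x)$ is normal with coordinates $x$, for every $x\in\Ss(E)$.

Let $(\alpha,\beta)$ be any normal pair, with coordinates $x=(\psi,\mu)$. As $V\subset\fg^e$, we have $[\bfe,\beta]=0$, and \eqref{eq:oper} becomes
\begin{equation}\label{eq:reduced}
(\lambda R_E+\db\beta)+[\bff,\alpha]+\partial_\beta\alpha=0 .
\end{equation}
The term in parentheses has values in $V_E$. By \eqref{eq:sigma}, a $\fp_E$-valued form vanishes if and only if its images under $\sigma$ and $\pi_V$ vanish. Applying $\sigma$ to \eqref{eq:reduced} gives $\alpha-\mu+\sigma\partial_\beta\alpha=0$, that is,
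\[\alpha=(1+\sigma\partial_\beta)^{-1}\mu .\]
When this holds, applying $\pi_V$ to \eqref{eq:reduced} gives
\begin{equation}\label{eq:ward}
\db\beta+\eta=0,\qquad\text{where }\ \eta=\lambda R_E+\Dd_\beta\mu .
\end{equation}
By \eqref{eq:hodge}, we have $Q\db\beta=\beta-\psi$ and $\db Q\eta=\eta-\Pi\eta$. So \eqref{eq:ward} is equivalent to the two equations $\beta+Q\eta=\psi$ and $\Pi\eta=0$. The first is \eqref{eq:beta}, which has only one solution. Therefore $(\alpha,\beta)$ is a solution if and only if $(\alpha,\beta)=\nu_E(x)$ and $\kappa_E(\lambda,x)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:normal} and Proposition \ref{prop:model}, $F(E,x)$ is an oper with core $E$. By the same proposition, any oper is isomorphic to some $[E,y]$. Lemma \ref{lem:gauge}(2) allows us to take $y$ normal, and then $[E,y]=F(E,\pr y)$ by Lemma \ref{lem:normal}. So $F$ is essentially surjective.

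Let $(\phi,b):(E,x)\to(E',x')$ be a morphism, with $y$ and $a$ as in \eqref{eq:rho}. Then $y\cdot\exp a$ is a normal solution with coordinates $x$, so it equals $\nu_E(x)$. Thus $F(\phi,b)=\phi\circ\exp a$ is an isomorphism $F(E,x)\to F(E',x')$. It determines $\phi$ and $a$, and hence $b=\Pi\pi_Za$.

Conversely, any isomorphism $F(E,x)\to F(E',x')$ has the form $\phi\circ\exp a$ with $(\phi^*\nu_{E'}(x'))\cdot\exp a=\nu_E(x)$. Put $b=\Pi\pi_Za$. Since $\nu_E(x)$ is normal, the uniqueness in Lemma \ref{lem:gauge}(2) gives $a=a(\phi^*\nu_{E'}(x'),b)$. Hence $\rho_\phi(b,x')=x$, and the isomorphism is $F(\phi,b)$.

So $F$ is bijective on morphisms. Finally,
\[\phi'\circ\exp a'\circ\phi\circ\exp a=\phi'\phi\circ\exp(\phi^*a')\exp a .\]
The composition law of Definition \ref{def:category} is therefore the one transported from $\Op^\lambda_X(\rG,\rP)$ by these bijections. It follows that $\Bb^\lambda_X(\rG,\rP)$ is a groupoid and that $F$ is a fully faithful functor.
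\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quadric}]
The curvature of $\Kk^{-n/2}$ is $2\pi i\,n(g-1)\,\mathrm{vol}$. Since $E$ is balanced, the bundles $E[Z_n]\otimes\Kk^{-n/2}$ and $E[V_n]^*\otimes\Kk^{-n/2}$ have negative curvature for $n>0$. Bochner's theorem and Serre duality give
\[\rH^0(X,Z_E)=\rH^0(X,E[Z_0]),\qquad\rH^1(X,\Kk\otimes V_E)=\rH^1(X,\Kk\otimes E[\fc]).\]
The bundle $E[\fg^\fs]$ is flat, so its holomorphic sections are parallel.

We first compute $\kappa_E$. Let $(\alpha,\beta)=\nu_E(\psi,\mu)$, so that $\Dd_\beta\mu=\pi_V\partial_\beta\alpha$. The bundle $E[\fc]$ is a direct summand of $E[\fg^\fs]$, and $B$ is nondegenerate on $\fg^\fs$. By Serre duality, it is enough to pair with each $c\in\rH^0(X,E[\fg^\fs])$. Such a section is parallel and is $B$-orthogonal to $[f,\fg]_E$. Hence, by Stokes' theorem,
\[\int_XB(c,\Dd_\beta\mu)=\int_XB(c,\lambda\partial\alpha+[\beta,\alpha])=\int_XB([c,\beta]\wedge\alpha).\]
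The form $[c,\beta]$ has values in $\fg^e$, while $\alpha-\mu$ has values in $[e,\fg]=(\fg^e)^\perp$. So the last integral equals
\[\int_XB([c,\beta]\wedge\mu)=-\int_XB(\beta\wedge[c,\mu]).\]
We have $\partial[c,\mu]=0$, because $c$ is parallel and $\mu$ is harmonic. By \eqref{eq:beta}, $\beta-\psi$ lies in the image of $Q$, so it is $\partial$-exact. Another use of Stokes' theorem lets us replace $\beta$ by $\psi$, which gives
\[\int_XB(c,\Dd_\beta\mu)=-\int_XB(\psi\wedge[c,\mu])=\int_XB(c,[\psi,\mu]).\]
The projection $\fg\to\fg^\fs$ is $B$-orthogonal, so this proves the formula for $\kappa_E$.

We turn to the morphisms. By Lemma \ref{lem:lie}(1), the map $(\phi,b)\mapsto k=\phi\circ\exp b$ is a bijection
\[\Aut(E)\times\rH^0(X,E[Z_0])\to\Aut(E[\rC]).\]
The section $b$ is parallel, and so is $\phi$. Indeed, for a faithful representation $W$ of $\rC_0$, the automorphism $\phi$ is a holomorphic section of the flat bundle $E[\End(W)^\delta]$. Thus $k$ is parallel, and it fixes $\bfe$ and $\bff$. Consequently $(\phi^*y)\cdot\exp b=\Ad_k^{-1}y$ for every pair $y$ on $E$.

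The parallel map $\Ad_k^{-1}$ commutes with $\pi_V$, $\pi_Z$ and $\Pi$. So it preserves normal pairs and commutes with $\pr$. The uniqueness in Lemma \ref{lem:gauge}(2) now shows that $a=b$ in \eqref{eq:rho}. Hence $F(\phi,b)$ is induced by $k$, and $\rho_\phi(b,x)=\Ad_k^{-1}x$. The full subcategory of $\Bb^\lambda_X(\rG,\rP)$ on the objects $(E,x)$ is therefore the stated quotient groupoid, and Theorem \ref{thm:main} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
We begin by expressing $F^\lin$ in terms of pairs. Let $\Xi=(E_\rC,\psi_0,\psi_1,\dots)$ be an object, and put $E=E_\rC/\exp Z_0$. A smooth reduction to $\rC_0$ identifies $E_\rC$ with $E[\rC]$ equipped with a holomorphic structure $\db_E+\alpha$, where $\alpha\in\Omega^{0,1}(E[Z_0])$. Write $\psi_0=\lambda\partial_E+\beta_0$ and $\beta=\beta_0+\sum_{n>0}\psi_n$. Then $(\alpha,\beta)$ is a linear pair.

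For a linear pair, $[\bfe,\beta]=0=[\bff,\alpha]$. The $V_n$-component of \eqref{eq:oper} then says exactly that $\psi_n$ is holomorphic for $\db+\alpha$. So $(\alpha,\beta)$ is a solution and $F^\lin(\Xi)=[E,(\alpha,\beta)]$. Conversely, every linear solution arises in this way.

(1)$\Rightarrow$(2). Suppose $Z=Z_0$. In \eqref{eq:nu}, the form $\partial_\beta\mu$ has values in $V_E$, so $\sigma\partial_\beta\mu=0$ and $\nu_E(x)=(\mu,\beta)$ is linear. By Theorem \ref{thm:main}, $F^\lin$ is essentially surjective. It is faithful because $\rC\to\rG$ is injective.

To see that it is full, let $\phi\circ\exp a:[E,y]\to[E',y']$ be an isomorphism, with $y$ and $y'$ linear. The pair $\phi^*y'$ is linear, and $\pi_Za\in\Omega^0(E[Z_0])$. By Lemma \ref{lem:gauge}(3), $(\phi^*y')\cdot\exp(\pi_Za)$ is linear. The pair $(\phi^*y')\cdot\exp a=y$ is linear too, so the uniqueness in Lemma \ref{lem:gauge}(1) gives $a=\pi_Za$. Thus $\phi\circ\exp a$ is induced by a smooth isomorphism $E[\rC]\to E'[\rC]$. This isomorphism fixes $\bfe$ and $\bff$, so it matches the operators $\db+\alpha$ and $\lambda\partial+\beta$ on the two sides. As $\rC$ preserves each $V_n$, it is a morphism of $\Bb^{\lambda,\lin}_X(\rG,\rP)$.

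(2)$\Rightarrow$(3) is immediate.

(3)$\Rightarrow$(1). Suppose $Z_n\neq0$ for some $n>0$, and fix any $\lambda$. Let $E$ be the trivial bundle. By Riemann--Roch, $\dim\rH^1(X,\Kk^{-n/2})=(n+1)(g-1)>0$, so we can choose
\[0\neq\mu\in Z_n\otimes\rH^1(X,\Kk^{-n/2}).\]
By Theorem \ref{thm:quadric}, $(E,0,\mu)$ is an object of $\Bb^\lambda_X(\rG,\rP)$. Assume that $F(E,0,\mu)$ is isomorphic to an oper in the image of $F^\lin$. That oper has core isomorphic to $E$, so it is isomorphic to $[E,y]$ for a linear solution $y$. By Lemma \ref{lem:gauge}(3) we may take $y$ normal as well. Its coordinates $(\psi',\mu')$ then have $\mu'\in\rH^1(X,E[Z_0])$. By Theorem \ref{thm:quadric}, some element of $\Aut(E[\rC])$ takes $\mu$ to $\mu'$. This is impossible, because $\rC$ preserves $Z_n$ and $\mu\neq0$.
\end{proof}

\begin{remark}
The openness of $\Oo$ was not used in these proofs. The three theorems hold verbatim when the second fundamental form is required to lie in any fixed nonzero $\rL$-orbit of $\fg_{-1}$.
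\end{remark}

\subsection{Two consequences}
As in \cite{CS}, the space $V_2$ is the $\rC$-invariant direct sum of $\langle e\rangle$ and the kernel of $B(f,\cdot)$. Let $\widehat\Bb^{\lambda,\lin}_X(\rG,\rP)$ be the full subcategory of the linear Slodowy category on which the $\langle e\rangle$-component of $\psi_2$ vanishes.

\begin{corollary}
If $\rP$ is of Slodowy type, there is an equivalence
\[\Op^\lambda_X(\PSL_2\C,\rB)\times\widehat\Bb^{\lambda,\lin}_X(\rG,\rP)\simeq\Op^\lambda_X(\rG,\rP).\]
\end{corollary}

\begin{proof}
Since $\rC$ fixes $e$, the linear Slodowy category is the product of the discrete category $\rH^0(X,\Kk^2)$ and $\widehat\Bb^{\lambda,\lin}_X(\rG,\rP)$. Apply Theorem \ref{thm:linear} to $(\rG,\rP)$, and to $\PSL_2\C$ with its Borel subgroup $\rB$.
\end{proof}

\begin{remark}
One must use $\PSL_2\C$ here even when $\fs$ integrates to a copy of $\SL_2\C$ in $\rG$. In the 2019 preprint of \cite{CS}, the corresponding functor with $\SL_2\C$-opers as first factor is stated to be full, and this needs a correction. Take $\rG=\SL_2\C$, an oper $\Theta$, and a nontrivial line bundle $\Ll$ with $\Ll^2\cong\Oo_X$. The objects $(\Theta,\Ll)$ and $(\Theta\otimes\Ll,\Oo_X)$ are not isomorphic, but their images are.
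\end{remark}

\begin{corollary}\label{cor:regular}
Suppose that $\rL^f$ is reductive and $\lambda\neq0$. A holomorphic $\rC_0$-bundle is the core of a $(\lambda,\rG,\rP)$-oper if and only if it admits a holomorphic connection.
\end{corollary}

\begin{proof}
Here $\fr=0$ and $\fn=\fu$, so $\Dd_\beta\mu$ has values in $\fu_E$. The degree zero part of $\kappa_E$ is therefore $\lambda[R_E]$. On the other hand, $\kappa_E(\lambda,0,0)=\lambda[R_E]$. So $\kappa_E(\lambda,\cdot)$ has a zero if and only if the Atiyah class vanishes.
\end{proof}

\section{Explicit examples}

\subsection{Parabolics of Slodowy type in $\SL_n\C$}
Let $\rP<\SL_n\C$ be block upper triangular, with block sizes $(m_1,\dots,m_k)$. For each $r\geq1$, split the set $\{i\mid m_i\geq r\}$ into maximal runs of consecutive integers. We call these runs, listed with multiplicity as $r$ varies, the \emph{level intervals} of $\rP$. Any two of them are either nested or separated by at least one integer.

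\begin{proposition}\label{prop:typeA}
The parabolic $\rP$ is of Slodowy type if and only if
\begin{enumerate}
\item two level intervals with the same left endpoint, or the same right endpoint, are equal, and
\item two disjoint level intervals are both single points.
\end{enumerate}
There are at least $2^{\lfloor(n-1)/3\rfloor}$ conjugacy classes of such parabolics.
\end{proposition}

\begin{proof}
Each index $i$ lies in exactly $m_i$ level intervals. So we can write $\C^n=\bigoplus_IW_I$, where $I$ runs over the level intervals and $W_I$ has one basis vector in block $i$ for each $i\in I$. Let $f\in\fg_{-1}$ send each basis vector of $W_I$ to the next one, and the last one to zero. Complete $f$ to a graded triple acting irreducibly on each $W_I$.

Say that a graded irreducible $\fs$-module has \emph{range} $[x,y]$ if its degrees are $x,\dots,y$. Its lowest weight vector has degree $x$, and its highest weight vector has degree $y$. Decompose $\fg$ into such modules. Then $[f,\fg_0]=\fg_{-1}$, that is $f\in\Oo$, if and only if no range ends at $-1$. Also, $Z=Z_0$ if and only if no range has $0\leq x<y$.

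By the Clebsch--Gordan rule, the ranges in $\Hom(W_{[a,b]},W_{[c,d]})$ are
\[[a-d+t,\ b-c-t],\qquad0\leq t\leq\min(b-a,d-c).\]
Exchanging the two intervals negates the ranges.

If $[c,d]\subset[a,b]$, all these ranges contain $0$. Only the shortest one, $[a-c,b-d]$, can have $0$ as an endpoint. So a range with $0\leq x<y$ occurs, in one of the two orders, exactly when one of the equalities $a=c$ and $b=d$ holds and the other fails. If $a\geq d+2$, all the ranges lie in $[2,\infty)$, and they are all single points exactly when $a=b$ and $c=d$. In neither case does a range or its negative end at $-1$. Hence $f\in\Oo$, and the criterion follows.

For the count, concatenate $\lfloor(n-1)/3\rfloor$ sequences, each equal to $(1,2)$ or $(1,1,1)$. Then append blocks of size $1$ until the sum is $n$. The level intervals are $[1,k]$ and some interior single points, so (1) and (2) hold. Different choices give different sequences of block sizes, and hence nonconjugate parabolics.
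\end{proof}

\begin{example}
For block sizes $(1,2,1,1)$ in $\SL_5\C$, the element $f$ has Jordan type $(4,1)$, which is not even. By Theorem \ref{thm:linear}, a $(\lambda,\rG,\rP)$-oper is equivalent to a line bundle $\Ll$ with a holomorphic $\lambda$-connection, together with arbitrary holomorphic sections of
\[\Kk^2,\qquad\Kk^3,\qquad\Kk^4,\qquad\Ll^{5}\Kk^{5/2},\qquad\Ll^{-5}\Kk^{5/2}.\]
The block sizes $(1,2,1,2,1)$ in $\SL_7\C$ also give a parabolic of Slodowy type. In that case $\dim Z_0=1$, so $\rC$ is not reductive.
\end{example}

\subsection{Immersed curves in the projective plane}
We return to Example \ref{ex:sl3}. The core is a line bundle $\Ll$, of degree $d$ say. The underlying smooth vector bundle is $\Ll\Kk^{1/2}\oplus\Ll\Kk^{-1/2}\oplus\Ll^{-2}$. In a local coordinate, write $R_E=R\,J\,dz\wedge d\bar z$ and
\[\bff+\beta=\begin{pmatrix}u&q&v\\1&u&0\\0&\gamma&-2u\end{pmatrix}dz .\]
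Here $u,q,v,\gamma$ represent smooth sections of $\Kk$, $\Kk^2$, $\Ll^3\Kk^{3/2}$ and $\Ll^{-3}\Kk^{3/2}$. Let $\mu\,d\bar z$ be a harmonic form with values in $\Ll^3\Kk^{-1/2}$. Put $D=\lambda\nabla_z+3u$, where $\nabla_z$ is the Chern derivative. Formula \eqref{eq:nu} gives
\[\alpha=\begin{pmatrix}0&\frac12\gamma\mu&-D\mu\\0&0&\mu\\0&0&0\end{pmatrix}d\bar z,\]
and \eqref{eq:ward} is the triangular system
\begin{align*}
\partial_{\bar z}\gamma&=0,&\partial_{\bar z}u&=\lambda R-\tfrac12\gamma\mu,\\
\partial_{\bar z}q&=\tfrac\lambda2\nabla_z(\gamma\mu)+\gamma D\mu,&\partial_{\bar z}v&=(q-D^2)\mu .
\end{align*}
Since $\rH^1(X,\Kk^2)=0$, only the equations for $u$ and $v$ can be obstructed. For every $\Ll$, the condition $\kappa_E=0$ therefore reads
\[\int_X\gamma\wedge\mu=-4\pi i\,\lambda d,\qquad[(q-D^2)\mu]=0\ \text{ in }\rH^1(X,\Ll^3\Kk^{3/2}).\]

The core is balanced exactly when $3|d|<g-1$. In that range the second equation is empty, and $\gamma$ and $\mu$ vary in dual vector spaces of dimension $2g-2-3d>0$. The first equation defines a singular cone if $\lambda d=0$ and a smooth affine quadric otherwise. In particular, for $g\geq5$ there are $(\rG,\rP)$-opers whose core has degree $\pm1$ and so has no holomorphic connection. Thus the reductivity assumption in Corollary \ref{cor:regular} cannot be dropped.

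\subsection{Grassmannians}
Let $\rP<\SL_n\C$ stabilize a subspace of dimension $p$, where $2p<n$. The case $(p,n)=(1,4)$ is the one running example of \cite{CS} which is not parameterized there. The core consists of bundles $\mathcal W$ and $\mathcal U$ of ranks $p$ and $n-2p$, with a trivialization of $(\det\mathcal W)^2\otimes\det\mathcal U$. A point of $\Ss(E)$ consists of $\psi_0\in\rH^0(X,\Kk\otimes E[\fc])$ and
\begin{align*}
q&\in\rH^0(X,\End(\mathcal W)\otimes\Kk^2),&v&\in\rH^0(X,\Hom(\mathcal U,\mathcal W)\otimes\Kk^{3/2}),\\
\gamma&\in\rH^0(X,\Hom(\mathcal W,\mathcal U)\otimes\Kk^{3/2}),&\mu&\in\rH^1(X,\Hom(\mathcal U,\mathcal W)\otimes\Kk^{-1/2}).
\end{align*}
Suppose $\mathcal W$ and $\mathcal U$ are unitary flat. By Theorem \ref{thm:quadric}, for every $\lambda$ the opers with this core are the solutions of
\[\mu\gamma=0\ \text{ in }\rH^1(X,\Kk\otimes\End\mathcal W),\qquad\gamma\mu=0\ \text{ in }\rH^1(X,\Kk\otimes\End\mathcal U),\]
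modulo the automorphisms of $(\mathcal W,\mathcal U)$ preserving the trivialization. If both bundles are stable, these conditions reduce to the single equation $\int_X\operatorname{Tr}(\gamma\wedge\mu)=0$.

\end{document}
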